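# Exact three-body bounds on the masses and mixing of the $(bcq)$ baryons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The masses and spin mixing of the $J^P=\frac12^+$ $(bcq)$ baryons are bounded without a diquark approximation and without choosing a potential. For a wide class of three-quark Hamiltonians, with nonrelativistic or relativistic kinetic energy, we prove that each hyperfine coupling is a nondecreasing function of the spectator mass. We also prove that the ground-state energy is submodular in the quark masses, which extends Lieb's baryon mass inequality. At first order in the hyperfine interaction, these theorems bound the $(bcq)$ levels in terms of other baryons. With experimental and published lattice inputs, the $\Xi_{bc}$–$\Xi'_{bc}$ mixing angle obeys $17.7(3.4)^\circ\le\theta\le34.3(2.1)^\circ$, corresponding to a scalar-diquark weight of 9–32%. We further obtain $M_{\Xi'_{bc}}-M_{\Xi_{bc}}\ge34(7)$ MeV, $M_{\Xi_{bc}}\le6961(2)$ MeV and $M_{\Omega_{bc}}\le7065(2)$ MeV. For Cornell potentials, $\theta>16^\circ$ follows without lattice input, so the $(bc)$-diquark spin is not a good quantum number.

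## 1 Introduction

With the observation of $\Xi_{cc}^{+}$ and $\Omega_{cc}^+$ in 2026, LHCb has completed the triplet of doubly charmed baryons that began with $\Xi_{cc}^{++}$ [1–3]. The $(bcq)$ baryons, $q=u,d,s$, are still missing. Their two heavy quarks are distinguishable and can have spin $S_{bc}=0$ or $1$. There are therefore two $\frac12^+$ ground levels, each a mixture of these configurations. The mixing affects the lifetimes and decay rates on which searches rely [4,5].

Predictions for the mixing disagree. Li, Chang, Qin and Wang solved coupled Bethe–Salpeter equations in the diquark picture and found an admixture of about 1%, with a splitting of 12–13 MeV [6]. QCD sum rules give an angle of $16^\circ\pm5^\circ$ [7], and two quark models give $23^\circ$ [8] and $25.5^\circ$ [9]. Lattice QCD gives the masses [10,11], but its $\Xi'_{bc}-\Xi_{bc}$ splitting is $16(18)(38)$ MeV [10]. The recent lifetime analysis [4] accordingly varies the angle by $\pm10^\circ$ around a model value. Large mixing has thus been predicted before, but it has not been shown which values are allowed once the choice of potential is left open.

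We address this question with inequalities. The closest earlier theorem is Lieb's [12], which gives relations such as $2M(cqs)\ge M(cqq)+M(css)$; see also [13,14]. Such relations bound the spin-averaged $(bcq)$ mass from below and carry no information on mixing. The dependence of hyperfine couplings on the spectator quark has been studied in particular models and phenomenologically [13,15], but we know of no general proof of its sign.

Our method is to write the Euclidean path integral as a mixture of Gaussians and use log-supermodularity. We take this idea from work on the polaron [16] and on random surfaces [17]. The additional step here is to treat the quark masses as ordered variables, for both forms of the kinetic energy, and to turn the result into relations between hadron masses.

Section 2 defines the Hamiltonians, and Section 3 states the inequalities for energies and wave functions. Section 4 applies them to the mixing problem. Section 5 gives the numbers and compares them with earlier work, and Section 6 is a summary. The path-integral proofs are in Appendix A.

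## 2 Three-quark Hamiltonian and the relevant couplings

### 2.1 Hamiltonian

In the baryon rest frame we take

$$H=H_0+H_{\rm hf},\qquad H_0=\sum_i T(\vec p_i,m_i)+U(\vec x_1,\vec x_2,\vec x_3),\qquad H_{\rm hf}=\sum_{i<j}f_{ij}(r_{ij})\,\vec S_i\cdot\vec S_j. \tag{2.1}$$

Here $T=m+\vec p^{\,2}/2m$ for all quarks, or $T=\sqrt{\vec p^{\,2}+m^2}$ for all quarks. The potential $U$ is flavor independent and permutation symmetric. We set $m_u=m_d=m_\ell<m_s<m_c<m_b$.

The operator $H_0$ is treated exactly and $H_{\rm hf}$ at first order. Spin-orbit and tensor forces vanish at this order in the $L=0$ ground state.

### 2.2 Interaction potentials

A function $h(s)$ is completely monotone if $(-1)^nh^{(n)}(s)\ge0$ for all $n\geq0$ and $s>0$. We call $V(r)$ *admissible* if $V'(r)/r$ is a completely monotone function of $r^2$. Examples are

$$r^\beta\ \ (0<\beta\le2),\qquad \ln r,\qquad -1/r,\qquad -e^{-ar}/r,\qquad 1-e^{-ar},$$

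together with their positive combinations and constants. We assume

$$U=\sum_aV_a(\rho_a), \tag{2.2}$$

a finite sum in which each $V_a$ is admissible and each $\rho_a^2=\sum_{ij}c^a_{ij}\,\vec x_i\cdot\vec x_j$ is a nonnegative translation-invariant quadratic form. The choice $\rho_a=r_{ij}$ gives pair potentials. Hypercentral forces and strings meeting at the geometric centroid are also covered.

The screened potential with running coupling of Ref. [6] is admissible. Apart from a constant, it is minus a completely monotone function of the squared momentum transfer, hence minus a positive mixture of Gaussians in both momentum and position space.

We make two standard assumptions on $H_0$. The negative parts of the $V_a$ are form-bounded by the kinetic energy with total relative bound below one, which excludes Coulomb collapse. Also, a bound ground state exists for each flavor content considered. This state is then unique and positive [18]. We denote it by $\psi_{ijk}$ and its energy by $E(i,j,k)$.

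### 2.3 Hyperfine couplings

The profile $f_{ij}$ may depend in any way on the flavors $i,j$, but not on the spectator. We assume

$$f_{ij}(r)=\int e^{-ur^2/2}\,d\omega_{ij}(u),\qquad \omega_{ij}\ge0. \tag{2.3}$$

This includes Gaussian, exponential and Yukawa smearing. A contact term is included as the limit $\delta^3(\vec r)=\lim_{u\to\infty}(u/2\pi)^{3/2}e^{-ur^2/2}$. The couplings, assumed finite, are

$$K_{ij|k}=\langle\psi_{ijk}|f_{ij}|\psi_{ijk}\rangle\ge0 .$$

In a baryon $(iij)$ the spatial ground state is symmetric in the identical quarks, which therefore have spin one. Its masses and splitting are

$$M_{1/2}=E+\tfrac14K_{ii|j}-K_{ij|i},\qquad \Delta_{iij}\equiv M_{3/2}-M_{1/2}=\tfrac32K_{ij|i}. \tag{2.4}$$

For three different flavors $H_{\rm hf}$ is traceless on the eight spin states, so $E$ is the spin-averaged mass.

## 3 Dependence of energies and wave functions on the quark masses

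### 3.1 General potentials

For mass assignments $m=(m_1,m_2,m_3)$ and $m'$, let $m\vee m'$ and $m\wedge m'$ be the componentwise maximum and minimum.

**Theorem 1.** *For the Hamiltonians $H_0$ of Section 2:*

*(a) For every pair $i,j$ and every $u\ge0$, the ground-state expectation $\langle e^{-ur_{ij}^2/2}\rangle$ is nondecreasing in each of the masses. In particular,*

$$K_{ij|k}\le K_{ij|k'}\qquad\text{whenever } m_k\le m_{k'}. \tag{3.1}$$

*(b) The ground-state energy is submodular:*

$$E(m\vee m')+E(m\wedge m')\le E(m)+E(m'). \tag{3.2}$$

The proof, given in Appendices A.1 and A.2, holds for any number of particles.

The choice $m=(m_1,m_2,m_3)$, $m'=(m_2,m_1,m_3)$ in Eq. (3.2) recovers Lieb's inequality for these potentials. Other choices give further relations. With $m=(b,s,\ell)$ and $m'=(c,c,q)$, for $q=\ell$ or $s$,

$$E(b,c,q)\le E(c,c,q)+\mathcal D,\qquad \mathcal D\equiv E(b,s,\ell)-E(c,s,\ell). \tag{3.3}$$

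This is an *upper* bound on the $(bcq)$ energy. The constant $\mathcal D$ is the measured difference between the $\Xi_b$ and $\Xi_c$ spin averages.

### 3.2 Cornell potentials and the relation to mesons

More can be proved in the following subclass, which we call the *Cornell class*:

- The kinetic energy is nonrelativistic.
- The meson potential is $W=-a/r+\sigma r+W_0$, with $a\ge0$ and $\sigma>0$, and $U=\frac12\sum_{i<j}W(r_{ij})$.
- The profile is $f_{ij}=f/(m_im_j)$ in baryons and twice this in mesons, with a universal $f$ of the form (2.3).

Let $g(\mu)$ be the expectation of $f$ in the ground state of $\vec p^{\,2}/2\mu+W$. A meson with reduced mass $\mu_{ij}$ then has the hyperfine splitting $\Delta^{\rm M}_{ij}=2g(\mu_{ij})/(m_im_j)$.

**Proposition 2.** *In the Cornell class, $g(\mu)\le g(\lambda\mu)\le\lambda^3g(\mu)$ for $\lambda\ge1$, and*

$$g\!\left(\frac{\mu_{ij}}2\right)\le m_im_jK_{ij|k}\le g\!\left(\frac{(m_i+m_k)\,m_j}{m_i+m_j+m_k}\right). \tag{3.4}$$

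The left side describes an isolated $(ij)$-diquark. The right side describes quark $j$ bound to a pointlike $(ik)$-diquark. The two usual diquark approximations therefore bracket the exact coupling. The proof is in Appendix A.3.

## 4 Mixing effects in the $\frac12^+$ $(bcq)$ baryons

### 4.1 Mass matrix

Write $A=K_{cq|b}$, $B=K_{bq|c}$ and $C=K_{bc|q}$. The $\frac32^+$ level has mass $M^*=E+\frac14(A+B+C)$.

For $J=\frac12$ we use the basis $|(bc)_1q\rangle$, $|(bc)_0q\rangle$. With a suitable relative phase, the standard mass matrix [8,19] is

$$E-\frac{A+B+C}{4}-\frac14\begin{pmatrix}A+B-2C&\sqrt3\,(A-B)\\ \sqrt3\,(A-B)&-(A+B-2C)\end{pmatrix}. \tag{4.1}$$

Its eigenvalues are $M=E-\frac14(A+B+C)-\frac12\delta$ and $M'=M+\delta$, where

$$\delta^2=\Big(A-\frac{B+C}2\Big)^2+\frac34(B-C)^2=(A+B+C)^2-3(AB+BC+CA). \tag{4.2}$$

We call the lower state $\Xi_{bc}$ or $\Omega_{bc}$ and write it as $\cos\theta\,|(bc)_1q\rangle+\sin\theta\,|(bc)_0q\rangle$. If $A>B$, then $0<\theta<90^\circ$ and

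$$\sqrt3\cot2\theta=1+\frac{2(B-C)}{A-B}. \tag{4.3}$$

The scalar-diquark weight is $\sin^2\theta$. At $\theta=30^\circ$ the $(cq)$ pair has exactly spin zero.

### 4.2 Bounds on the mixing angle and the masses

Replace the spectator of each pair by a copy of one member of that pair. Equations (3.1) and (2.4) then give

$$A\ge\tfrac23\Delta_{ccq}\ge\tfrac23\Delta_{qqc},\qquad \tfrac23\Delta_{qqb}\le B\le\tfrac23\Delta_{bbq},\qquad 0\le C\le\tfrac23\Delta_{ccb}. \tag{4.4}$$

No upper bound on $A$ is needed below.

**Theorem 3.** *Suppose $\Delta_{ccq}>\max(\Delta_{bbq},\Delta_{ccb})$, and let $[x]_+=\max(x,0)$. At first order in $H_{\rm hf}$, every Hamiltonian of Section 2 satisfies*

$$1-\frac{2\,[\Delta_{ccb}-\Delta_{qqb}]_+}{\Delta_{ccq}-\Delta_{qqb}}\ \le\ \sqrt3\cot2\theta\ \le\ \frac{\Delta_{ccq}+\Delta_{bbq}}{\Delta_{ccq}-\Delta_{bbq}}, \tag{4.5}$$

$$M'-M\ge\tfrac13\left(2\Delta_{ccq}-\Delta_{bbq}-\Delta_{ccb}\right),\qquad 0\le M^*-M'\le\tfrac12\left(\Delta_{bbq}+\Delta_{ccb}\right), \tag{4.6}$$

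$$M\le M_{1/2}(ccq)+\tfrac16\Delta_{ccq}+\mathcal D. \tag{4.7}$$

*Proof.* The hypothesis and Eq. (4.4) imply $A>B$ and $A>C$.

Since $C\ge0$, the right side of Eq. (4.3) is at most $(1+B/A)/(1-B/A)$. Inserting $B/A\le\Delta_{bbq}/\Delta_{ccq}$ gives the upper bound in Eq. (4.5).

If $C\le B$, the right side of Eq. (4.3) is at least 1, and the lower bound holds. If $C>B$, the ratio $(C-B)/(A-B)$ increases with $C$ and decreases with $A$. It also decreases with $B$, because $A>C$. It is therefore at most its value at $(A,B,C)=\frac23(\Delta_{ccq},\Delta_{qqb},\Delta_{ccb})$, which again gives the lower bound.

Equation (4.2) implies

$$A-\tfrac12(B+C)\le\delta\le A+B+C. \tag{4.8}$$

Since $M^*-M'=\frac12(A+B+C-\delta)$, we have $0\le M^*-M'\le\frac34(B+C)$. This, Eq. (4.8) and Eq. (4.4) prove Eq. (4.6).

Finally, Eqs. (4.8) and (4.4) give

$$M\le E(b,c,q)-\tfrac34A\le E(b,c,q)-\tfrac12\Delta_{ccq}.$$

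By Eq. (2.4) and $K_{cc|q}\ge0$, we have $E(c,c,q)\le M_{1/2}(ccq)+\frac23\Delta_{ccq}$. Combining these two inequalities with Eq. (3.3) proves Eq. (4.7). ∎

Quark masses, string tension and hyperfine strength have all dropped out. Equations (4.5) and (4.6) are also unaffected by flavor-dependent additive constants in $H_0$.

### 4.3 A bound from measured splittings

In the Cornell class, Proposition 2 gives

$$B\le B_+\equiv\tfrac12\lambda_q^3\,\Delta^{\rm M}_{bq},\qquad \lambda_q=\frac{1+m_q/m_b}{1+m_q/(m_b+m_c)}. \tag{4.9}$$

For constituent masses with $\mu_{bc}/2\ge\mu_{bs}$, it also gives

$$C\ge\frac{g(\mu_{bs})}{m_bm_c}=\frac{m_s}{2m_c}\,\Delta^{\rm M}_{bs}\equiv C_-. \tag{4.10}$$

Let $A_-$ be any lower bound on $A$ with $A_->B_+\ge C_-$. Then Eq. (4.3) yields

$$\sqrt3\cot2\theta\le1+\frac{2(B_+-C_-)}{A_--B_+}. \tag{4.11}$$

With $A_-=\frac23\Delta_{qqc}$, every splitting in this bound has been measured.

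## 5 Masses and mixing angles of the $(bcq)$ baryons

The inputs are listed in Tab. I, and they satisfy the hypothesis of Theorem 3. All results below follow by direct substitution. Errors are propagated as uncorrelated and reflect the inputs only.

**Tab. I.** Inputs in MeV. Statistical and systematic errors are combined in quadrature.

| Input | $q=u,d$ | $q=s$ |
|---|---|---|
| $\Delta_{ccq}$ | 82.8(9.2) [10] | 83.8(5.5) [10] |
| $\Delta_{bbq}$ | 34.6(7.8) [10] | 35.7(5.7) [10] |
| $\Delta_{ccb}$ | 29.6(4.3) [10] | 29.6(4.3) [10] |
| $\Delta_{qqb}$ | 19.4 [20] | 28.4(8.0) [10] |
| $\Delta_{qqc}$ | 64.5 [20] | 70.7 [20] |
| $\Delta^{\rm M}_{bq}$ | 45.2 [20] | 48.5 [20] |
| $M_{1/2}(ccq)$ | 3621.6(0.4) [1] | 3725.9(1.2) [3] |

For $\mathcal D$ we use the measured $(bsd)$ and $(csd)$ levels [20]:

$$\mathcal D=\frac{5797.0+5935.1+2(5955.7)}{4}-\frac{2470.4+2578.7+2(2646.2)}{4}=3325.5\ \text{MeV}.$$

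For the Cornell class we take the constituent masses of Ref. [6], $(m_\ell,m_s,m_c,m_b)=(0.305,0.5,1.62,4.96)$ GeV. They give $\mu_{bc}/2=0.61$ GeV and $\mu_{bs}=0.45$ GeV, so Eq. (4.10) applies. We find $C_-=7.5$ MeV, and $B_+=23.6$ and $26.0$ MeV for $q=\ell$ and $s$ respectively.

**Tab. II.** Bounds obtained in this work. Masses are in MeV. The last two rows apply to the Cornell class.

| Bound | $\Xi_{bc}$ | $\Omega_{bc}$ |
|---|---|---|
| $\theta\ge$ | $17.7(3.4)^\circ$ | $17.4(2.4)^\circ$ |
| $\theta\le$ | $34.3(2.1)^\circ$ | $30.5(4.1)^\circ$ |
| $\sin^2\theta$, central inputs | 9–32% | 9–26% |
| $M'-M\ge$ | 33.8(6.8) | 34.1(4.4) |
| $M^*-M'\le$ | 32.1(4.5) | 32.7(3.6) |
| $M\le$ | 6961(2) | 7065(2) |
| $\theta\ge$, no lattice input | $16.5^\circ$ | $16.1^\circ$ |
| $\theta\ge$, with $A_-=\frac23\Delta_{ccq}$ | $20.3(1.4)^\circ$ | $18.9(0.9)^\circ$ |

The bound without lattice input does not rest on the ratio $m_s/m_c$. Even with $C_-=0$ it gives $\theta>13^\circ$ for both baryons.

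**Tab. III.** Comparison for $\Xi_{bc}$. Masses are in MeV. The conventions of Refs. [7–9] are matched with the help of Ref. [5].

| | $\theta$ | $M'-M$ | $M$ |
|---|---|---|---|
| This work | $17.7^\circ$–$34.3^\circ$ | $\ge34(7)$ | $\le6961(2)$ |
| Bethe–Salpeter [6] | $6.3^\circ$ | 12 | 6930 |
| QCD sum rules [7] | $16(5)^\circ$ | – | – |
| Quark model [8] | $23^\circ$ | 36 | 7011 |
| Quark model [9] | $25.5^\circ$ | 48 | 6919 |
| Lattice [10] | – | 16(42) | 6943(43) |
| Lattice [11] | – | 21 (central values) | 6945(26) |

**Mixing.** The 1.2% admixture of Ref. [6] lies well outside the allowed range. By Eq. (4.5) it would require $\Delta_{bbq}\ge0.77\,\Delta_{ccq}$, whereas the lattice ratio is $0.42(10)$. That calculation keeps only the time component of the gluon exchange. The couplings $A$ and $B$ arise from the spatial components, which accounts for the discrepancy.

The quark-model angles lie inside our range. The bounds show that mixing of this size is required of every Hamiltonian in the class that reproduces Tab. I. They also disfavor the lowest part of the interval $13^\circ$–$33^\circ$ scanned in Ref. [4].

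**Masses.** The lower bound on $M'-M$ has an input error six times smaller than that of the direct lattice value in Ref. [10], which is compatible with zero. The upper bound on $M_{\Xi_{bc}}$ lies inside the one-standard-deviation interval of both lattice results and 50 MeV below the prediction of Ref. [8]. It is precise because its only unmeasured input enters with the coefficient $\frac16$.

**Checks.** Several consequences can be tested against data not used above.

- The lattice values $M^*-M'=26.7(9.0)$ and $27.4(7.0)$ MeV [10] satisfy Eq. (4.6).
- Equation (3.2) requires $\mathcal D\le E(b,\ell,\ell)-E(c,\ell,\ell)$. The measured right side is 3330 MeV.
- Equation (3.1) requires $M_{\Sigma^*}-M_\Sigma\le M_{\Xi^*}-M_\Xi$. The measured values are 191 and 215 MeV.
- The coupling $K_{\ell\ell|k}$ equals $\frac23(M_\Delta-M_N)$ for $k=\ell$, and $\frac13(2M_{\Sigma_k^*}+M_{\Sigma_k})-M_{\Lambda_k}$ otherwise. For $k=\ell,s,c,b$ the data give 195, 205, 210 and 206 MeV.

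The last step of this sequence violates monotonicity by 2%, which indicates the size of effects outside our framework. Shifts of 2% in the couplings would move the limits on $\theta$ by less than $1^\circ$. Electromagnetic effects, also omitted, can shift the mass bounds by a few MeV.

## 6 Summary

We have proved that hyperfine couplings do not decrease with the spectator mass, and that ground-state energies are submodular in the quark masses. Both statements hold for the exact three-body ground state, with nonrelativistic or relativistic kinetic energy, for all potentials of the form (2.2). They yield parameter-free bounds on the $(bcq)$ baryons. For central inputs, the scalar-diquark weight is at least 9%, the two $\frac12^+$ levels are split by at least about 34 MeV, and the lightest states lie below about 6961 and 7065 MeV.

These are theorems about quark-model Hamiltonians at first order in the hyperfine interaction, not about QCD itself. They do not cover the exact Y-shaped string potential or the negative-energy components of the Salpeter equation, and the bound on the absolute mass is one-sided. More precise values of $\Delta_{ccq}$, $\Delta_{bbq}$ and $\Delta_{ccb}$ would reduce the errors on the limits directly.

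## A Derivations

### A.1 Log-supermodularity of the path integral

A function $F\ge0$ on a product of intervals is *log-supermodular* if

$$F(y\vee y')\,F(y\wedge y')\ge F(y)\,F(y').$$

Products and pointwise limits preserve this property, and any function of a single variable has it. A smooth positive $F$ has it if all mixed second derivatives of $\ln F$ are nonnegative. We use two published results.

1. Integrating a log-supermodular function over some of its variables, against a product of $\sigma$-finite measures, gives a log-supermodular function of the remaining variables [21].
2. If $v'$ is completely monotone, then so is $e^{-\epsilon v}$ for $\epsilon>0$. A completely monotone function is the Laplace transform of a positive measure [22].

Define $U_\eta$ by replacing $\rho_a^2$ with $\rho_a^2+\eta$, $\eta>0$. Then $U_\eta$ is continuous and bounded below, and it decreases to $U$ as $\eta\downarrow0$. By result 2,

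$$e^{-\epsilon V_a(\sqrt{\rho_a^2+\eta})}=\int_{[0,\infty)} e^{-\kappa\rho_a^2/2}\,d\nu_a(\kappa), \tag{A.1}$$

where $\nu_a$ is a finite positive measure independent of the masses.

The nonrelativistic kernel of $e^{-\epsilon T}$ is

$$e^{-\epsilon m}\left(\frac{m}{2\pi\epsilon}\right)^{3/2}e^{-m\vec x^{\,2}/2\epsilon}. \tag{A.2}$$

For the relativistic kernel, use the identity

$$e^{-\epsilon\sqrt y}=\frac{\epsilon}{2\sqrt\pi}\int_0^\infty ds\,s^{-3/2}\,e^{-\epsilon^2/4s-sy}$$

with $y=\vec p^{\,2}+m^2$. After Fourier transformation and the substitution $\kappa=1/2s$, the kernel becomes

$$\int_0^\infty d\kappa\;w_\epsilon(\kappa)\,e^{-m^2/2\kappa}\,e^{-\kappa\vec x^{\,2}/2}, \tag{A.3}$$

where $w_\epsilon>0$ is independent of $m$.

Rest-frame states are translation-invariant functions of the positions, normalized with one position held fixed. Let $\phi=\exp(-\frac12\sum_{i<j}r_{ij}^2)$ in arbitrary fixed units. For $\epsilon=\tau/n$, define

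$$\Phi_n=\left(e^{-\epsilon\sum_iT_i}\,e^{-\epsilon U_\eta}\right)^n\phi,\qquad Z_n(m,u)=\langle\Phi_n|\,e^{-ur_{ij}^2/2}\,|\Phi_n\rangle. \tag{A.4}$$

This is an integral over the positions $\vec x_{k,t}$ on the time slices $t=-n,\dots,n$, with $\vec x_{1,0}=0$.

**Lemma.** *$Z_n$ is jointly log-supermodular in the masses and $u$. If further factors $e^{-\kappa'Q/2}$ are inserted, with $Q$ nonnegative quadratic forms, it is jointly log-supermodular in these variables and the $\kappa'\geq0$.*

*Proof.* Insert Eq. (A.1) and either Eq. (A.2) or Eq. (A.3), with a separate variable $\kappa_e$ for each factor. The position integral is then Gaussian and equals a constant times $(\det L)^{-3/2}$, where

$$L=L_0+\sum_ey_eQ_e,\qquad Q_e\ge0 .$$

The variables $y_e$ are the $\kappa_e$, the $\kappa'$, $u$, and in the nonrelativistic case the masses. The matrix $L_0$ comes from the two factors $\phi$.

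The kinetic terms connect each quark's positions at successive times, and $\phi$ connects different quarks. Since one position is fixed, $L$ is positive definite. Hence

$$\frac{\partial^2\ln(\det L)^{-3/2}}{\partial y_e\,\partial y_{e'}}=\frac32\,{\rm tr}\left[\big(L^{-1/2}Q_eL^{-1/2}\big)\big(L^{-1/2}Q_{e'}L^{-1/2}\big)\right]\ge0, \tag{A.5}$$

because the trace of a product of two positive semidefinite matrices is nonnegative.

Every other factor depends on a single variable, except $e^{-m^2/2\kappa}$ in Eq. (A.3). For this factor,

$$\partial_m\partial_\kappa\left(-\frac{m^2}{2\kappa}\right)=\frac m{\kappa^2}>0 .$$

The integrand is thus log-supermodular. Integrating over the $\kappa_e$ and applying result 1 proves the lemma. ∎

### A.2 Proof of Theorem 1

First let $n\to\infty$ at fixed $\tau$ and $\eta$. By the Trotter formula for form sums [23], $\Phi_n$ converges in norm to $e^{-\tau H_{0,\eta}}\phi$, where $H_{0,\eta}$ has the potential $U_\eta$.

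Next let $\eta\downarrow0$. The quadratic forms decrease to the closed, lower-bounded form of $H_0$, so the semigroups converge strongly [23]. The function

$$Z_\tau(m,u)=\langle e^{-\tau H_0}\phi|\,e^{-ur_{ij}^2/2}\,|e^{-\tau H_0}\phi\rangle$$

is therefore log-supermodular.

As $\tau\to\infty$, the spectral theorem gives $e^{-\tau(H_0-E)}\phi\to\langle\psi|\phi\rangle\,\psi$. The overlap is nonzero because $\psi$ and $\phi$ are positive. Thus

$$-\frac{\ln Z_\tau(m,0)}{2\tau}\to E(m),\qquad \frac{Z_\tau(m,u)}{Z_\tau(m,0)}\to\langle e^{-ur_{ij}^2/2}\rangle_m. \tag{A.6}$$

Log-supermodularity at the points $(m,0)$ and $(m',0)$, together with the first limit, proves part (b).

For $m\le m'$ componentwise, the points $(m,u)$ and $(m',0)$ give

$$Z_\tau(m',u)\,Z_\tau(m,0)\ge Z_\tau(m,u)\,Z_\tau(m',0).$$

The second limit then proves part (a). Equation (3.1) follows on integrating against $\omega_{ij}$, or on taking the contact limit. ∎

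### A.3 Proof of Proposition 2

By the lemma, the ratio $R=Z_n(m,u)/Z_n(m,0)$ is nondecreasing in each $\kappa'$. In particular,

$$Z_n(m,u;\kappa')\ge R\big|_{\kappa'=0}\;Z_n(m,0;\kappa').$$

Integrating this over $\kappa'$ with the measures in Eq. (A.1) shows that adding an admissible potential cannot decrease $R$. In each comparison below, we take the limits of Appendix A.2 separately on the two sides and then integrate over the profile $f$.

*Lower bound in Eq. (3.4).* Remove the two potentials acting on quark $k$, and all but one of the boundary factors linking $k$ to the other quarks. This cannot increase $R$. The positions of quark $k$ now integrate to a constant. The remaining relative Hamiltonian is

$$\frac{\vec p^{\,2}}{2\mu_{ij}}+\frac W2=\frac12\left[\frac{\vec p^{\,2}}{2(\mu_{ij}/2)}+W\right],$$

whose ground state gives $g(\mu_{ij}/2)$.

*Upper bound in Eq. (3.4).* On every time slice insert $(\kappa'/2\pi)^{3/2}e^{-\kappa'r_{ik}^2/2}$, and let $\kappa'\to\infty$. This cannot decrease $R$, and it imposes $\vec x_i=\vec x_k$. The two kernels (A.2) multiply to give, up to normalization, the kernel for mass $m_i+m_k$. The potentials $\frac12W(r_{ij})$ and $\frac12W(r_{kj})$ add up to $W$. The regularized $(ik)$ potential becomes a constant and cancels in $R$. What remains is the meson problem with masses $m_i+m_k$ and $m_j$.

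*Scaling.* The inequality $g(\mu)\le g(\lambda\mu)$ is Theorem 1(a) for two particles. For the other inequality, the substitution $r\to r/\lambda$ maps the problem $(\lambda\mu,a,\sigma)$ to $(\mu,a,\sigma/\lambda^2)$. Restoring $\sigma$ adds an admissible potential, so

$$g(\lambda\mu)=\langle f(r/\lambda)\rangle_{\mu,a,\sigma/\lambda^2}\le\langle f(r/\lambda)\rangle_{\mu,a,\sigma}=\lambda^3\int d^3r\,f(r)\,\psi(\lambda r)^2 .$$

Here $\psi$ is the meson ground state with reduced mass $\mu$ and binding eigenvalue $e$. It obeys $(r^2\psi')'=2\mu r^2(W-e)\psi$. The right side changes sign once, from negative to positive, and $r^2\psi'$ vanishes at $0$ and $\infty$. Hence $\psi'\le0$, so $\psi(\lambda r)\le\psi(r)$ and $g(\lambda\mu)\le\lambda^3g(\mu)$. ∎

## References

[1] LHCb Collaboration, Phys. Rev. Lett. 119 (2017) 112001; JHEP 02 (2020) 049.

[2] LHCb Collaboration, arXiv:2603.28456.

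[3] LHCb Collaboration, arXiv:2609.21921.

[4] H.-Y. Cheng, C.-W. Liu and F. Xu, arXiv:2609.00660.

[5] I. Ahmed, arXiv:2608.24406.

[6] Q. Li, C.-H. Chang, S.-X. Qin and G.-L. Wang, arXiv:2112.10966.

[7] T. M. Aliev, K. Azizi and M. Savcı, arXiv:1205.6320.

[8] W. Roberts and M. Pervin, Int. J. Mod. Phys. A 23 (2008) 2817.

[9] C. Albertus, E. Hernández and J. Nieves, arXiv:0911.0889.

[10] Z. S. Brown, W. Detmold, S. Meinel and K. Orginos, Phys. Rev. D 90 (2014) 094507.

[11] N. Mathur, M. Padmanath and S. Mondal, arXiv:1806.04151.

[12] E. H. Lieb, Phys. Rev. Lett. 54 (1985) 1987.

[13] J.-M. Richard, Phys. Rep. 212 (1992) 1, Chapters 9 and 11.

[14] M. Karliner and J. L. Rosner, arXiv:1912.03204; W.-X. Zhang, W.-N. Liu and D. Jia, arXiv:2604.00962.

[15] I. Cohen and H. J. Lipkin, Phys. Lett. B 106 (1981) 119; M. Anselmino, D. B. Lichtenberg and E. Predazzi, Z. Phys. C 48 (1990) 605.

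[16] R. Bazaes, C. Mukherjee, M. Sellke and S. R. S. Varadhan, arXiv:2307.13058.

[17] M. Sellke, arXiv:2402.18737.

[18] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Section XIII.12.

[19] J. Franklin, D. B. Lichtenberg, W. Namgung and D. Carydas, Phys. Rev. D 24 (1981) 2910; L. Maiani, A. D. Polosa and V. Riquer, arXiv:1908.03244.

[20] Particle Data Group, Phys. Rev. D 110 (2024) 030001.

[21] R. Ahlswede and D. E. Daykin, Z. Wahrsch. Verw. Gebiete 43 (1978) 183; S. Karlin and Y. Rinott, J. Multivariate Anal. 10 (1980) 467.

[22] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions* (De Gruyter, 2012), Chapters 1 and 3.

[23] T. Kato, in *Topics in Functional Analysis* (Academic Press, 1978), p. 185; B. Simon, J. Funct. Anal. 28 (1978) 377.
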